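# Logarithmically Many Radial Lines Suffice for Recovering Piecewise Constant Images

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard demonstration of the cosparse analysis model is the exact reconstruction of a piecewise constant image from a few radial lines of its discrete Fourier transform. The usual recovery theorems do not apply to this sampling pattern. We consider $N\times N$ images with finitely many unknown gray levels and piecewise $C^1$ edges, which may have corners, cross or touch. We give a polynomial-time greedy pursuit that recovers any such image exactly from $O(\log N)$ random radial lines. It tolerates noise at a constant signal-to-noise ratio per high-frequency sample, and at that noise level the order $\log N$ is optimal. We also determine the exponent for total variation minimization. It recovers every phantom made of ellipses, including the Shepp–Logan phantom, from $O(\sqrt N\log^5N)$ random lines, and it fails on a phantom of two discs with $N^{1/2-\epsilon}$ lines.

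## 1. Introduction

Let $x$ be an $N\times N$ image and let $\Omega$ be the two dimensional finite difference operator. If $x$ is piecewise constant with edges of length $O(N)$, then only $O(N)$ of the $2N^2$ entries of $\Omega x$ are nonzero. We observe

$$y=Mx+e,$$

where $e$ is noise and $M$ returns the discrete Fourier coefficients on $L$ lines through the origin, so there are $m=LN$ measurements. This is the usual discrete model of radial MRI and of tomography with few views. We ask how $L$ must grow with the resolution $N$.

Candès, Romberg and Tao [1] motivated compressed sensing by recovering the Shepp–Logan phantom from 22 such lines with total variation (TV) minimization. Giryes, Nam, Elad, Gribonval and Davies [2] recovered it from 15 lines with greedy-like analysis pursuits, and a similar experiment appears in [3]. The recovery guarantees of [1, 2] do not cover these experiments.

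### 1.1. Independent Frequencies

If $\Omega x$ has $s$ nonzero entries, then $s\,\mathrm{polylog}(N)$ independently drawn frequencies suffice for TV minimization [1, 5, 6, 7]. Other guarantees rest on restricted isometry properties [4, 8]. Those of [2] require an $\Omega$-RIP and a near optimal projection, and that paper asks for greedy guarantees for the two dimensional difference operator.

### 1.2. Radial Lines

A radial line contributes $N$ samples but only one random parameter. There is also a geometric obstacle. The spectrum of a long, thin, straight feature is concentrated near a single direction, which a few lines are likely to miss (compare [13]). For this reason the $\Omega$-RIP fails unless $L$ is nearly as large as $N$ (Remark 6.9).

### 1.3. This Work

We draw the angles independently and uniformly, and obtain the following results.

| Method | Images | Number of lines |
|---|---|---|
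| New greedy pursuit | Piecewise $C^1$ edges | $O(\log N)$ suffice |
| Any method, at the same noise level | Same class | Order $\log N$ is necessary |
| TV minimization | Any phantom of ellipses | $O(\sqrt N\log^5N)$ suffice |
| TV minimization | Two tangent discs | $N^{1/2-\epsilon}$ do not suffice |

The first row is the main result. Its algorithm uses more than the sparsity of $\Omega x$: the $O(N)$ nonzero differences are tied to a bounded number of gray levels. This supports the thesis of [2] that linear dependencies in $\Omega$ help recovery. The results are asymptotic and the constants are large, so we do not propose the algorithm for practical use.

The rest of the paper proceeds as follows.

- Section 2 fixes notation and computes the backprojection from one line.
- Section 3 defines the image model and studies how lines meet its edges.
- Section 4 constructs filters that read one pixel from a narrow range of directions.
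- Section 5 presents the algorithm.
- Section 6 gives the guarantees, the lower bounds and the relation to earlier work.
- Section 7 lists open questions.

## 2. Notations and Preliminaries

- $N$ is odd, and $G=\{q\in\mathbb Z^2:\|q\|_\infty<N/2\}$ indexes both pixels and frequencies. Images are real and are extended periodically to $\mathbb Z^2$.
- $D_1z(q)=z(q)-z(q-(1,0))$ and $D_2z(q)=z(q)-z(q-(0,1))$. We set $\Omega z=(D_1z,D_2z)$. The *edge set* $S(z)\subset G$ consists of the pixels where $\Omega z\ne0$.
- $\mathcal Fz(\omega)=\sum_{q\in G}z(q)e^{-2\pi i\langle\omega,q\rangle/N}$. A hat on a function of a continuous variable denotes its Fourier transform, with kernel $e^{-2\pi i\langle\cdot,\cdot\rangle}$.
- A line of angle $\theta$ is *flat* if $\tau=\tan\theta\in[-1,1]$. Its frequencies are $\omega(t)=(t,[\tau t])$ for integers $|t|<N/2$, where $[\cdot]$ rounds to the nearest integer. The other lines are *steep*, and are defined with $\tau=\cot\theta$ and the coordinates exchanged.
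- $M_\theta z=(\mathcal Fz(\omega(t)))_t$, and $M$ stacks $M_{\theta_1},\dots,M_{\theta_L}$.
- $b_\tau(v)=v_1+\tau v_2$. The Euclidean length is $|v|$, and $\|b\|_N$ is the distance from $b$ to $N\mathbb Z$.
- The *raster order* is defined by $q\prec p$ if $q_2<p_2$, or if $q_2=p_2$ and $q_1<p_1$.
- $\phi$ is a fixed even function in $C_c^\infty(-\frac12,\frac12)$ with integral 1.
- Constants $C$, and terms $o(1)$ as $N\to\infty$, are uniform in the image, the pixel and the angles.

For a flat line, a profile $g$ on $[-\frac12,\frac12]$ and data $f\in\mathbb C^N$, define the backprojection

$$\mathcal B_{\theta,g}f(p)=\frac1N\sum_{|t|<N/2}g(t/N)\,\phi([\tau t]-\tau t)\,f(t)\,e^{2\pi i\langle\omega(t),p\rangle/N}.$$

The weight $\phi$ controls the effect of rounding.

**Lemma 2.1.** *We have $\mathcal B_{\theta,g}M_\theta z(p)=\sum_{q\in G}z(q)k(q-p)$, where*

$$k(v)=\sum_{n\in\mathbb Z}\hat\phi\Big(n+\frac{v_2}N\Big)\,g_N\big(b_\tau(v)+\tau nN\big),\qquad g_N(b)=\frac1N\sum_{|t|<N/2}g(t/N)e^{-2\pi itb/N}.\tag{1}$$

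*If $g\in C_c^\infty(-\frac12,\frac12)$, then*

$$\mathcal B_{\theta,g}M_\theta z(p)=\sum_{v\in\mathbb Z^2}z(p+v)\,\hat\phi(v_2/N)\,\hat g(b_\tau(v)).\tag{2}$$

*Proof:* In $\sum_{j\in\mathbb Z}\phi(j-\tau t)e^{-2\pi ijv_2/N}$ only $j=[\tau t]$ contributes. By Poisson summation this sum equals $\sum_n\hat\phi(n+v_2/N)e^{-2\pi i\tau t(n+v_2/N)}$, which gives (1). For smooth $g$, Poisson summation also gives $g_N(b)=\sum_{r\in\mathbb Z}\hat g(b+rN)$, and (2) follows. $\square$

## 3. The Cartoon Model and its Properties

Fix integers $c,Q\ge1$, a number $0<\delta\le\frac14$, and a nondecreasing function $\mu:[0,\infty)\to[0,\frac12]$ with $\mu(0+)=0$. Call a pixel *interior* if $\|q\|_\infty\le(\frac12-\delta)N$.

**Definition 3.1.** An image $x$ belongs to $\mathcal C=\mathcal C(c,\mu,Q,\delta)$ if the following hold.

1. $\|x\|_\infty\le1$, and $x$ vanishes at all non-interior pixels.
2. $x$ takes at most $Q$ nonzero values. Any two of its values, including $0$, differ by at least $\delta$.
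3. $S(x)$ lies within distance 1 of $N\Gamma$, where $\Gamma$ is a union of at most $c$ unit-speed arcs $\gamma$. Each arc has length at most 1 and satisfies $|\gamma'(s)-\gamma'(t)|\le\mu(|s-t|)$.

Suppose $f$ is compactly supported in $(-\frac12,\frac12)^2$, takes finitely many values in $[-1,1]$, and is locally constant off finitely many compact regular $C^1$ arcs. After subdividing the arcs, all its digitizations $x(q)=f(q/N)$ lie in one class $\mathcal C$. This includes the Shepp–Logan phantom and all polygonal images. No curvature or separation of the edges is required.

For $v\ne0$, the set $\{\tau\in[-1,1]:|b_\tau(v)|\le\alpha\}$ is an interval, and

$$\big|\{\tau\in[-1,1]:|b_\tau(v)|\le\alpha\}\big|\le8\alpha/|v|.\tag{3}$$

To see this, take $|v|=1$ and $\alpha<\frac14$, since larger $\alpha$ is trivial. A nonempty set forces $|v_1|\le|v_2|+\frac14$, and hence $|v_2|\ge\frac12$.

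We measure how much of a set $T\subset\mathbb Z^2$ lies along a ray through $p$ by its *load*

$$\mathcal L_{p,\tau}(T)=\sum_{q\in T}\frac1{1+b_\tau(q-p)^2}.$$

**Lemma 3.2.** *Let $T$ be the set of lattice points within distance 1 of a unit-speed $C^1$ arc $\gamma$ of length at most $\ell$, and let $0<\kappa\le1$. Suppose that $|b_\tau(\gamma')|\ge\kappa$ along the whole arc, or that $|b_\tau(\gamma-p)|\ge\kappa\ell$ along the whole arc. Then $\mathcal L_{p,\tau}(T)\le C/\kappa$.*

*Proof:* Mark the arc at unit spacing. Every point of $T$ is within distance 2 of a mark, so the load is at most $C\sum_a(1+b_\tau(a-p)^2)^{-1}$, summed over the marks $a$. In the first case the numbers $b_\tau(a)$ are $\kappa$-separated. In the second case the sum is at most $(1+\ell)/(1+\kappa^2\ell^2)$. $\square$

The same marking shows that $|S(x)|\le CcN$.

Divide $[-1,1]$ into $R=4c+1$ equal closed intervals $I_1,\dots,I_R$, called *sectors*. Most sectors are transversal to all the edges near a given pixel.

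**Lemma 3.3.** *There are $\rho\in(0,\delta)$ and $C_1$ such that the following holds for large $N$. For every $x\in\mathcal C$ and interior $p$, at least $2c+1$ sectors satisfy*

$$\mathcal L_{p,\tau}\big(\{q\in S(x):|q-p|\le\rho N\}\big)\le C_1\qquad\text{for all }\tau\in I_k.$$

We call these sectors *clear at $p$*.

*Proof:* Choose $\rho$ with $\mu(8\rho)\le1/(32R)$. Only the part of $\Gamma$ within distance $2\rho$ of $p/N$ matters. Since $\mu\le\frac12$, each chord has at least half the length of its subarc. The relevant part of each arc therefore lies in a subarc of length at most $8\rho$.

Let $u$ be a tangent of this subarc. By (3), the slopes with $|b_\tau(u)|\le1/(8R)$ meet at most two sectors. At every other slope, $|b_\tau(\gamma')|\ge1/(16R)$ on the subarc, and Lemma 3.2 applies. In total at most $2c$ sectors are excluded. $\square$

Distant edges may be tangent to rays in every sector, but only on a small set of slopes. The next lemma is a quantitative form of Sard's argument.

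**Lemma 3.4.** *For every integer $n_0\ge1$ and every $\eta>0$, there are a number $B$ and a finite family of smooth functions $\psi:\mathbb R\to[0,1]$, each with $\int\psi\le\eta$, such that the following holds for large $N$. For every $x\in\mathcal C$ and $p\in G$, some $\psi$ in the family satisfies*

$$\mathcal L_{p,\tau}\big(\{q\in S(x)+N\mathbb Z^2:\rho N<|q-p|\le n_0N\}\big)\le B$$

*for all $\tau\in[-1,1]$ with $\psi(\tau)<1$.*

*Proof:* At most $c'=c(2n_0+3)^2$ integer translates of the arcs are involved. Cut each into $J$ pieces of length at most $1/J$, and put $\kappa=\max(\mu(1/J),1/J)$.

A piece that contributes contains a point $a$ with $|a-p/N|\ge\rho/2$. Exclude the slopes with $|b_\tau(a-p/N)|\le6\kappa/J$. By (3), the excluded slopes form at most $c'J$ intervals, of total length at most $96c'\kappa/\rho$. Choose $J$ so that this length is at most $\eta/4$.

Let $\tau$ be a remaining slope, and let $u$ be the tangent at $a$.

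- If $|b_\tau(u)|\ge3\kappa$, then $|b_\tau(\gamma')|\ge\kappa$ on the piece.
- Otherwise $|b_\tau(\gamma')|\le5\kappa$ on the piece, and so $|b_\tau(\gamma-p/N)|\ge\kappa/J$ there.

After scaling by $N$, Lemma 3.2 applies in both cases. The load is thus at most $B=Cc'J/\kappa$.

Finally, fix a grid on $[-1,1]$ so fine that the cells meeting the excluded intervals have total length at most $\eta/2$. For each of the finitely many unions of cells of at most that length, choose $\psi$ equal to 1 on it. $\square$

## 4. Causal Filters

A filter with spectrum in a narrow sector cannot approximate the unit impulse $\delta_0$ on all of $\mathbb Z^2$. It can do so on a half-plane. This is enough when the pixels in the other half-plane have already been recovered.

**Lemma 4.1.** *For every sector $I_k$ and $\zeta>0$, there is a smooth function $W$, compactly supported in*

$$U_k=\{(s,\tau s):0<s<\tfrac12,\ \tau\in\operatorname{int}I_k\},$$

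*such that*

$$\sum_{v\succeq0}|\hat W(v)-\delta_0(v)|\le\zeta .\tag{4}$$

*Proof:* We start in one dimension, using the classical quenching function of Carleman [15]. Given an open interval $J\subset(-\frac12,\frac12)$, choose $\chi\in C_c^\infty(J)$ equal to 1 near a point $s_0$. Put

$$H(s)=2\sum_{j=1}^{r-1}(1-j/r)\,e^{-2\pi ij(s-s_0)}.$$

The real part of $H$ is a Fejér kernel minus 1. For large $r$, therefore, $\operatorname{Re}H\le-\frac12$ on the support of $1-\chi$ in the circle.

Let $V=\chi e^{\beta H}$. The $n$-th Fourier coefficient of $e^{\beta H}$ equals $\delta_0(n)$ for all $n\ge0$. The periodic function $(1-\chi)e^{\beta H}$ has $C^2$ norm $O(\beta^2e^{-\beta/2})$, so its Fourier coefficients tend to zero in $\ell_1$ as $\beta\to\infty$. Hence the defect $\sum_{n\ge0}|\hat V(n)-\delta_0(n)|$ can be made arbitrarily small.

Now choose a rectangle $J_1\times J_2\subset U_k$ and let $W(\xi)=V_1(\xi_1)V_2(\xi_2)$, where $V_i$ is supported in $J_i$ and has defect $\zeta_i$. The left side of (4) is at most $\zeta_1+\zeta_2\|\hat V_1\|_{\ell_1(\mathbb Z)}$. Choose $V_1$ first and then $V_2$. $\square$

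## 5. New Analysis Algorithm

For a filter $W$ and a flat line, let $g_\tau(s)=sW(s,\tau s)$ and define

$$X_p^W(\theta,f)=\pi(1+\tau^2)\operatorname{Re}\mathcal B_{\theta,g_\tau}f(p).$$

Set $X^W_p=0$ for steep lines. The factor $\pi(1+\tau^2)$ is the reciprocal of the density of $\tau$.

The algorithm has stages $j=0,\dots,Q$, where $j$ counts the nonzero gray levels found so far. Stage $j$ uses filters $W_{j,1},\dots,W_{j,R}$, one for each sector, and a bounded odd 1-Lipschitz function $\Psi_j$. These depend only on the class $\mathcal C$ and are chosen in Section 6.1. For a residual $r=(r_1,\dots,r_L)$, define

$$T_{j,k,p}(r)=\frac1L\sum_{l=1}^L\Psi_j\big(X_p^{W_{j,k}}(\theta_l,r_l)\big).$$

**Algorithm 1: Causal Analysis Pursuit (CAP).**

1. Set $r=y$, $j=0$ and $\tilde a_0=0$. Give all non-interior pixels the label 0.
2. For each interior pixel $p$, in raster order:
   - Compute $a=\operatorname{median}_k\,T_{j,k,p}(r)$.
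   - If $|a-\tilde a_i|<\delta/2$ for some $i\le j$, give $p$ such a label $i$.
   - Otherwise increase $j$ by one, set $\tilde a_j=a$, and give $p$ the label $i=j$. Stop with failure if $j>Q$.
   - Replace $r$ by $r-\tilde a_iM1_{\{p\}}$.
3. Return a minimizer $\hat x$ of $\|y-Mz\|_2$ among the images that vanish on label 0 and are constant on each other label.

Step 2 finds the cosupport, and step 3 is an objective aware projection in the sense of [2]. The cost is $O(N^2m)$ arithmetic operations. The subtraction of past decisions is borrowed from decision feedback equalization [16], and averaging through a truncating function is a standard device of robust estimation [17].

## 6. Algorithms Guarantees

**Definition 6.1 (Problem $\mathcal P$).** An image $x$ is fixed, and then $\theta_1,\dots,\theta_L$ are drawn independently and uniformly from $[0,\pi)$. The task is to recover $x$ from the angles and $y=Mx+e$.

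**Theorem 6.2 (Stable Recovery by CAP).** *For every class $\mathcal C$ there are constants $C,c_0,\epsilon_*>0$ and parameters of CAP such that the following holds for large $N$.*

*Consider problem $\mathcal P$ with $x\in\mathcal C$ and*

$$L\ge C\log N.$$

*Let $e=e'+e''$, where $e'$ is arbitrary with $\|e'\|_2\le\epsilon_*\sqrt m$. Let $e''$ be independent of the angles, with independent centered complex Gaussian entries of variance at most $\epsilon_*^2N$.*

*With probability at least $1-1/N$, CAP finds the level sets of $x$ exactly, and*

$$\|\hat x-x\|_\infty\le c_0\,\|Pe\|_2/\sqrt m .$$

*Here $P$ is the orthogonal projection onto the real span of the at most $Q$ vectors $M1_E$, where $E$ ranges over the nonzero level sets of $x$. In particular, $\hat x=x$ if $e=0$.*

By Parseval's identity, the high-frequency coefficients of $x$ have mean square $O(N)$. The Gaussian noise may thus be of the same order as these samples.

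For TV minimization we use two parameters of a nonempty set $S\subset G$. Let $w(S)$ be the largest number of its points in a strip of width 1. Let

$$\lambda(S)=\max_{p\in G}\sum_{q\in S}\frac1{1+\operatorname{dist}(q,p)},$$

where the distance is periodic.

**Theorem 6.3 (Exact Recovery by TV).** *Consider problem $\mathcal P$ with $e=0$, large $N$, and any nonconstant image $x$ with edge set $S$. If*

$$L\ge C\,w(S)\,\lambda(S)\log^4N,$$

*where $C$ is an absolute constant, then with probability at least $1-1/N$ the image $x$ is the unique solution of*

$$\min\|\Omega z\|_1\quad\text{subject to}\quad Mz=y.\tag{5}$$

A strip of bounded width meets an ellipse dilated by $N$ in arcs of total length $O(\sqrt N)$. So a fixed phantom made of ellipses has $w=O(\sqrt N)$ and $\lambda=O(\log N)$, and it is recovered from $O(\sqrt N\log^5N)$ lines. The exponent $\frac12$ cannot be lowered for this family.

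**Theorem 6.4 (Failure of TV).** *Let $x$ be the digitized indicator function of the two open discs of radius $\frac18$ centered at $(0,\pm\frac18)$. Fix $\epsilon>0$ and consider problem $\mathcal P$ with $e=0$ and $L\le N^{1/2-\epsilon}$. With probability tending to one, $x$ is not a solution of (5).*

Theorem 6.2 applies to the same image.

### 6.1. CAP Guarantees

Let $E_1,\dots,E_{Q'}$, with $Q'\le Q$, be the nonzero level sets of $x$, numbered by first appearance in raster order. Let $a_i$ be the value of $x$ on $E_i$. For an interior pixel $p$, put

$$\mathcal V_p=\operatorname{span}\{1_{E_i\cap\{q\prec p\}},\ 1_{E_i\cap\{q\succeq p\}}:\ i\le Q'\}.$$

As long as CAP has labeled correctly, its residual image at $p$ lies in $\mathcal V_p$. For every $z\in\mathcal V_p$, the difference $D_1z$ is supported on $S(x)\cup\{p\}$ and its periodic copies.

The first lemma shows that one random line gives a bounded and almost unbiased estimate of $z(p)$. It is proved in Appendix A.

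**Lemma 6.5.** *For every $\epsilon>0$ there are filters $W_1,\dots,W_R$, a bounded odd 1-Lipschitz function $\Psi$, and $A\ge1$, such that the following holds for large $N$. If $x\in\mathcal C$, the sector $I_k$ is clear at an interior pixel $p$, and $z\in\mathcal V_p$ has $\|z\|_\infty\le1$, then*

$$\big|\mathbb E_\theta\Psi\big(X_p^{W_k}(\theta,M_\theta z)\big)-z(p)\big|\le\epsilon+A\max_{q\in G,\,q\prec p}|z(q)|.$$

Accurate filters amplify past errors, so we choose the stages backwards. Put $\epsilon_{Q+1}=\delta/5$. For $j=Q,\dots,0$, apply Lemma 6.5 with $\epsilon=\epsilon_{j+1}/4$ to obtain $W_{j,k}$, $\Psi_j$ and $A_j$, and set

$$\epsilon_j=\epsilon_{j+1}/(4A_j).$$

**Lemma 6.6.** *If $L\ge C\log N$, then with probability at least $1-1/(2N)$,*

$$|T_{j,k,p}(Mz)-z(p)|\le\frac{\epsilon_{j+1}}2+A_j\max_{q\in G,\,q\prec p}|z(q)|\tag{6}$$

*holds simultaneously for all $j$, all interior $p$, all sectors $I_k$ clear at $p$, and all $z\in\mathcal V_p$ with $\|z\|_\infty\le1$.*

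*Proof:* For fixed $j,k,p,z$, the statistic is an average of independent bounded variables. By Hoeffding's inequality it is within $\epsilon_{j+1}/8$ of its mean, except with probability $2e^{-L/C}$.

The unit ball of $\mathcal V_p$ has an $N^{-3}$-net of size at most $(3N^3)^{2Q}$ in the sup norm. The map $z\mapsto T_{j,k,p}(Mz)$ is $CN^2$-Lipschitz, so passing to the net costs $o(1)$. A union bound over $N^{O(1)}$ events and Lemma 6.5 give (6). $\square$

To handle the noise, define

$$\nu(e)=\max_{j,k,p}\frac1L\sum_{l=1}^L\big|X_p^{W_{j,k}}(\theta_l,e_l)\big|.$$

Each $\Psi_j$ is 1-Lipschitz, and the backprojection weights are at most $C/N$. Therefore

$$|T_{j,k,p}(r+e)-T_{j,k,p}(r)|\le\nu(e)\le C\|e\|_1/m\le C\|e\|_2/\sqrt m.\tag{7}$$

*Proof of Theorem 6.2:* Given the angles, the variables $X_p^{W_{j,k}}(\theta_l,e''_l)$, $l\le L$, are independent centered Gaussians of variance at most $C\epsilon_*^2$. Their mean absolute value is at most $C\epsilon_*$, except with probability $e^{-L/2}$. Choose $\epsilon_*$ small. By a union bound, (7) and Lemma 6.6, with probability at least $1-1/N$ both (6) and $\nu(e)\le\epsilon_1/4$ hold. We work on this event.

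*The labels are correct.* We prove by induction that when CAP reaches $p$, all earlier labels are correct and $|\tilde a_i-a_i|\le\epsilon_i$ for $1\le i\le j$.

Under this hypothesis $r=Mz+e$, where $z\in\mathcal V_p$, $\|z\|_\infty\le1$ and $z(p)=x(p)$. Moreover $|z(q)|\le\epsilon_j$ at all earlier pixels. For each clear sector,

$$|T_{j,k,p}(r)-x(p)|\le\frac{\epsilon_{j+1}}2+A_j\epsilon_j+\frac{\epsilon_1}4\le\epsilon_{j+1}.$$

A strict majority of the sectors are clear, so the median satisfies $|a-x(p)|\le\epsilon_{j+1}\le\delta/5$.

If the value $x(p)$ already has a label, its stored estimate is within $2\delta/5$ of $a$. Every other stored estimate is at least $3\delta/5$ away. So $p$ gets the correct label, and a new label is opened exactly when $x(p)$ is a new value. In that case its estimate has error at most $\epsilon_{j+1}$. This completes the induction.

*The values are stable.* Let $h=\sum_ih_i1_{E_i}$ with $\|h\|_\infty=1$, and suppose that $\nu(Mh)\le\epsilon_1/4$. Apply (6) to $h$ at the first pixel of $E_i$, with $j=i-1$. Since $|T_{j,k,p}(Mh)|\le\nu(Mh)$, induction on $i$ gives

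$$|h_i|\le\epsilon_1/4+\epsilon_i/2+A_{i-1}\epsilon_{i-1}\le\epsilon_i<1.$$

This contradicts $\|h\|_\infty=1$. By (7) and homogeneity, every $h$ in the span of the $1_{E_i}$ satisfies $\|h\|_\infty\le c_0\|Mh\|_2/\sqrt m$. Step 3 gives $M(\hat x-x)=Pe$, and the theorem follows. $\square$

### 6.2. TV Guarantees

Take the ramp profile $g(s)=|s|$. For a flat line define

$$Y_\theta u=N^{-2}\mathcal Fu(0)+\pi(1+\tau^2)\,\mathcal B_{\theta,g}M_\theta u,$$

and exchange the coordinates for a steep line. This is a real convolution operator. Its range is orthogonal to $\ker M_\theta$. The following estimate is proved in Appendix B.

**Lemma 6.7.** *We have $\mathbb EY_\theta=I$. If $u$ is supported on $S$ and $\|u\|_\infty\le1$, then for every $p$,*

$$|Y_\theta u(p)|\le Cw(S)\log N,\qquad \mathbb E|Y_\theta u(p)|\le C\lambda(S)\log N .$$

*Proof of Theorem 6.3:* We use the golfing scheme of Gross [14], in the spirit of its version for blocks of measurements in [9].

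Split the lines into $n=\lceil3\log N\rceil$ batches, each with at least $Cw\lambda\log^3N$ lines. Let $\bar Y_i$ be the average of $Y_\theta$ over batch $i$. By Lemma 6.7, one term has variance at most $Cw\lambda\log^2N\,\|u\|_\infty^2$ at each pixel. Bernstein's inequality then gives, for any fixed $u$ supported on $S$,

$$\|\bar Y_iu-u\|_\infty\le\|u\|_\infty/5$$

with probability at least $1-N^{-5}$.

Given $u_0$ supported on $S$ with $\|u_0\|_\infty\le1$, define

$$u_i=1_S\,(u_{i-1}-\bar Y_iu_{i-1}),\qquad \eta=\sum_{i=1}^n\bar Y_iu_{i-1}.$$

Batch $i$ is independent of $u_{i-1}$. Hence, except with probability $nN^{-5}$, we have $|\eta-u_0|\le5^{-n}\le N^{-4}$ on $S$ and $|\eta|\le\frac14$ off $S$. Since $\eta\perp\ker M$, every $f\in\ker M$ satisfies

$$|\langle u_0,f\rangle|\le N^{-4}\|f_S\|_1+\tfrac14\|f_{S^c}\|_1.\tag{8}$$

With probability at least $1-1/N$, inequality (8) holds for all the vectors $u_0=1_{\{q\}}$ with $q\in S$, and for $u_0=\operatorname{sgn}(D_ix)$ with $i=1,2$. Summing it over $q\in S$ gives $\|f_S\|_1\le\frac12N^2\|f_{S^c}\|_1$. Substituting this back gives

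$$|\langle\operatorname{sgn}(D_ix),f\rangle|\le\tfrac12\|f_{S^c}\|_1.$$

If $h\in\ker M$, then $D_1h,D_2h\in\ker M$. Consequently

$$\|\Omega(x+h)\|_1\ge\|\Omega x\|_1+\tfrac12\|(D_1h)_{S^c}\|_1+\tfrac12\|(D_2h)_{S^c}\|_1.$$

If $x+h$ solves (5), then $\Omega h$ vanishes off $S$, and hence also on $S$. So $h$ is constant. The zero frequency is measured, so $h=0$. $\square$

*Proof of Theorem 6.4:* Let $N$ be large. For $|q_1|\le\sqrt N/3$ we have $x(q_1,0)=0$ and $x(q_1,\pm1)=1$. We blur this thin gap without changing the data.

Choose a nonzero $\chi\in C_c^\infty(-\frac13,\frac13)$ with $0\le\chi\le1$. Choose an even $\psi\in C_c^\infty(-2,2)$ equal to 1 on $[-1,1]$. Let $f$ be the $N$-periodic sequence with discrete Fourier transform $\psi(\omega_2/(\beta N))$, where $\beta<\frac14$. It is the periodization of $\beta\hat\psi(\beta n)$, so its total variation over a period is at most $\beta\|\hat\psi'\|_1$. Fix $\beta$ so that this is at most 1. Put

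$$h(q)=\chi(q_1/\sqrt N)\,\big(\delta_0(q_2)-f(q_2)\big).$$

Adding $h$ lowers the vertical variation of column $q_1$ by at least $\chi(q_1/\sqrt N)$. Also $\|D_1h\|_1\le C$. Hence

$$\|\Omega(x+h)\|_1\le\|\Omega x\|_1-\sqrt N/C.$$

The transform $\mathcal Fh$ vanishes for $|\omega_2|\le\beta N$. For every $A$ it satisfies

$$|\mathcal Fh(\omega)|\le C_A\sqrt N\,\big(1+|\omega_1|/\sqrt N\big)^{-A}.$$

With probability at least $1-N^{-\epsilon/2}$, all angles differ from $\pi/2$ by at least $N^{-1/2+\epsilon/2}$. Then every measured frequency with $|\omega_2|>\beta N$ has $|\omega_1|\ge\beta N^{1/2+\epsilon/2}-1$. Taking $A$ large, all measured coefficients of $h$ have modulus at most $N^{-3}$.

Set these coefficients to zero. This changes each pixel by at most $N^{-3}$ and produces a real image $h'\in\ker M$ with $\|\Omega(x+h')\|_1<\|\Omega x\|_1$. $\square$

### 6.3. Theorem Conditions

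At the noise level of Theorem 6.2, no choice of frequencies improves on random radial lines by more than a constant factor.

**Proposition 6.8.** *Let $m$ Fourier coefficients, at frequencies chosen independently of the image, be observed with independent circular Gaussian noise of variance $\sigma^2$. Suppose an estimator finds the level sets of each $x\in\mathcal C$ with probability at least $\frac12$. Then $m\ge\sigma^2(\log N-2)$ for large $N$. For radial lines and $\sigma^2=\epsilon_*^2N$, this reads*

$$L\ge\epsilon_*^2(\log N-2).$$

*Proof:* The class contains $1_{\{p\}}$ for each of at least $N^2/5$ interior pixels. For each of these images, the Kullback–Leibler divergence of the data from pure noise is $m/\sigma^2$. Fano's inequality gives $m/\sigma^2+\log2\ge\frac12\log(N^2/5)$. $\square$

The tolerance for adversarial noise also has the optimal order, because $\|M1_{\{p\}}\|_2=\sqrt m$.

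**Remark 6.9.** These guarantees cannot come from the $\Omega$-RIP. Fix an integer $A\ge1$, take $\chi$ as above, and let

$$h(q)=\chi(q_1/N)\,(D_2^A\delta_0)(q_2).$$

Then $\|\Omega h\|_0=O(N)$ and $\|h\|_2\ge\sqrt N/C$. Moreover

$$|\mathcal Fh(\omega)|\le C_AN(1+|\omega_1|)^{-A}(|\omega_2|/N)^A.$$

If $L\le N^{1-\epsilon}$, then with probability tending to one all angles differ from $\pi/2$ by at least $N^{-1+\epsilon/2}$. All measured frequencies then satisfy $|\omega_2|\le N^{1-\epsilon/2}(1+|\omega_1|)$, so every measurement of $h$ is $O(N^{1-A\epsilon/2})$. For large $A$ the lower $\Omega$-RIP bound fails, even after any polynomially bounded reweighting of the samples.

### 6.4. Comparison to Other Works

The closest work on TV is the theory of block sampling of Boyer, Bigot and Weiss [9], which gives support-dependent bounds and applies them to parallel lines of frequencies. The probabilistic part of Theorem 6.3 follows that approach. Its new ingredient is Lemma 6.7, for rounded radial lines.

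Alberti, Felisi, Santacesaria and Trapasso [10] prove recovery from random Radon projections with a number of angles proportional, up to logarithms, to the wavelet sparsity. For a digitized image with curved edges that sparsity is at least of order $N$. Their model is continuous and allows general sparse signals, so our theorem does not contain theirs. Dossal, Duval and Poon [11] treat point sources measured on radial lines.

Gardner and Gritzmann [12] show that a fixed number of lattice X-rays determines every convex lattice set. Convexity is essential there. Xu and Fan [8] give a greedy-like method for gradient-sparse signals on graphs. It relies on a cut-restricted isometry property, which the example in Remark 6.9 violates.

We know of no earlier theorem that gives exact polynomial-time recovery of the Shepp–Logan phantom from $o(N)$ radial lines of its discrete Fourier transform.

## 7. Discussion and Conclusion

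A piecewise constant image with piecewise $C^1$ edges can be recovered exactly and stably from $O(\log N)$ random radial lines. For edges of length proportional to $N$, the resulting $O(N\log N)$ samples match the order known for independently drawn frequencies. For TV minimization, the worst-case exponent over phantoms of ellipses is $\frac12$.

Several questions remain open.

- Our angles are random and the guarantees hold for each fixed image. The experiments in [1, 2] use equispaced angles, which we do not cover.
- The constants in Theorem 6.2 grow very quickly with $c$ and $Q$. The proof does not analyze ASP or ACoSaMP with thresholding, and their behavior on radial lines is unknown.
- Proposition 6.8 uses noise. Without noise, a bounded number of random lines might suffice.
- Theorem 6.4 uses a tangency. For the Shepp–Logan phantom itself we have only the upper bound for TV.

## Appendix A. Proof of Lemma 6.5

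Put $\zeta=\epsilon/7$. Choose the filters by Lemma 4.1, and let $A\ge1$ bound all the norms $\|\hat W_k\|_{\ell_1(\mathbb Z^2)}$. Fix $x,p,k,z$ as in the statement. Write $W=W_k$ and $X=X_p^W(\theta,M_\theta z)$.

*Step 1: the mean.* The substitution $\xi=(s,\tau s)$ gives

$$\int_{-1}^1\hat g_\tau(b_\tau(v))\,d\tau=\hat W(v).\tag{9}$$

By (2),

$$\mathbb EX=\operatorname{Re}\sum_{v\in\mathbb Z^2}z(p+v)\,\hat\phi(v_2/N)\,\hat W(v).$$

The sequence $\hat W$ is summable and $\hat\phi(0)=1$. At a cost of $o(1)$ we may therefore replace $\hat\phi$ by 1 and keep only $\|v\|_\infty<\delta N$. For these $v$ we have $p+v\in G$. Now (4) gives

$$|\mathbb EX-z(p)|\le\zeta+A\max_{q\in G,\,q\prec p}|z(q)|+o(1).\tag{10}$$

It remains to truncate $X$ while changing its mean by at most $5\zeta+o(1)$.

*Step 2: near and distant edges.* The function $\tilde W=W/(1-e^{-2\pi i\xi_1})$ is smooth and has the same support as $W$. Also $X=X_p^{\tilde W}(\theta,M_\theta D_1z)$. Put $\tilde g_\tau(s)=s\tilde W(s,\tau s)$. For flat lines, (2) gives

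$$X=\pi(1+\tau^2)\operatorname{Re}\sum_{v\in\mathbb Z^2}D_1z(p+v)\,\hat\phi(v_2/N)\,\widehat{\tilde g_\tau}(b_\tau(v)).\tag{11}$$

A term vanishes unless $\tau\in I_k$ and $p+v\in(S(x)\cup\{p\})+N\mathbb Z^2$. Both transforms decay rapidly, uniformly in $\tau$, and $|v|\le|b_\tau(v)|+2|v_2|$. Each term is therefore at most

$$C\,(1+b_\tau(v)^2)^{-1}(1+|v|/N)^{-2}$$

in absolute value.

Split (11) as $X=X_1+X_2+X_3$, according to the ranges

$$|v|\le\rho N,\qquad\rho N<|v|\le n_0N,\qquad|v|>n_0N.$$

The sector is clear, so Lemma 3.3 gives $|X_1|\le C_2$.

By (3), $\int_{-1}^1(1+b_\tau(v)^2)^{-1}d\tau\le C/|v|$. The periodic copy indexed by $n\in\mathbb Z^2$ has $O(N)$ points. Those with $|v|>\rho N$ satisfy $|v|\ge N(1+|n|)/C$. So this copy contributes at most $C(1+|n|)^{-3}$ to $\mathbb E|X_2|+\mathbb E|X_3|$.

Put $Z=X_1+X_2$. We obtain

$$\mathbb E|Z|\le C_3,\qquad\mathbb E|X_3|\le C/n_0,$$

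with constants independent of $n_0$. Fix $n_0$ so that $\mathbb E|X_3|\le\zeta$.

*Step 3: exceptional slopes have a small signed contribution.* Given $\eta>0$, take $\psi$ from Lemma 3.4 and regard it as the random variable $\psi(\tan\theta)$. Then $\mathbb E\psi\le\eta$. There is also a constant $B(\eta)$ such that $|Z|\le B(\eta)$ wherever $\psi<1$.

Apply (9) to the smooth compactly supported function $W_\psi(\xi)=\psi(\xi_2/\xi_1)\tilde W(\xi)$. This gives

$$|\mathbb E\,\psi X_2|\le C\sum_{|v|>\rho N}|\hat W_\psi(v)|=o(1).$$

The convergence is uniform because $\psi$ ranges over a finite family. Hence

$$|\mathbb E\,\psi Z|\le C_2\eta+o(1).\tag{12}$$

*Step 4: averaging over truncation levels.* Let $\operatorname{clip}_B$ be the projection of $\mathbb R$ onto $[-B,B]$. Put $B_1=\max(C_2,1)$ and, recursively,

$$\eta_i=\zeta/B_i,\qquad B_{i+1}=\max\big(B_i,B(\eta_i)\big).$$

Let $\psi$ correspond to $\eta_i$, and write

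$$Z-\operatorname{clip}_{B_i}Z=\psi Z-\psi\operatorname{clip}_{B_i}Z+(1-\psi)\big(Z-\operatorname{clip}_{B_i}Z\big).$$

By (12), the first term has mean at most $\zeta+o(1)$ in absolute value. The second has mean at most $B_i\eta_i=\zeta$ in absolute value. The third vanishes unless $B_i<|Z|\le B_{i+1}$. Therefore

$$|\mathbb EZ-\mathbb E\operatorname{clip}_{B_i}Z|\le2\zeta+o(1)+\mathbb E\big[\,|Z|\,;\ B_i<|Z|\le B_{i+1}\big].$$

The last terms sum over $i$ to at most $C_3$. Take $J=\lceil C_3/\zeta\rceil$ and

$$\Psi=\frac1J\sum_{i=1}^J\operatorname{clip}_{B_i}.$$

This function is bounded, odd and 1-Lipschitz. It does not depend on $N,x,p,k$ or $z$. We have $|\mathbb E\Psi(Z)-\mathbb EZ|\le3\zeta+o(1)$, and restoring $X_3$ adds at most $2\zeta$. Together with (10), this proves the lemma. $\square$

## Appendix B. Proof of Lemma 6.7

*The mean.* At a frequency $\omega\ne0$, the flat lines contribute

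$$\int_{-1}^1|\omega_1|\,\phi(\omega_2-\tau\omega_1)\,d\tau=\int_{\omega_2-|\omega_1|}^{\omega_2+|\omega_1|}\phi$$

to the multiplier of $\mathbb EY_\theta$. This equals $1$, $\frac12$ or $0$, according as $|\omega_2|$ is less than, equal to or greater than $|\omega_1|$. The steep lines supply the complement. At $\omega=0$ the multiplier is 1 by definition. Thus $\mathbb EY_\theta=I$.

For the two bounds, the term $N^{-2}\mathcal Fu(0)$ has modulus at most 1, and by symmetry it is enough to treat flat lines. Summation by parts gives $|g_N(b)|\le C/(1+\|b\|_N)$. By (1), for $|v_2|\le N$,

$$|k(v)|\le C\sum_{n\in\mathbb Z}\frac1{1+n^2}\cdot\frac1{1+\|v_1+\tau(v_2+nN)\|_N}.\tag{13}$$

*The uniform bound.* As $q$ ranges over $S$, the numbers $b_\tau(q)$ lie in an interval of length $2N$. Each unit interval contains at most $w(S)$ of them. Summing (13) at $v=q-p$ gives $Cw(S)\log N$.

*The bound in expectation.* By periodicity take $v\in G$, and put $V=v_2+nN$.

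If $|V|\le|v_1|/2$, then $\|v_1+\tau V\|_N\ge|v_1|/2$ for all $|\tau|\le1$. In this case $|v_1|=\|v\|_\infty$, because $|v_2|\le|V|$.

Otherwise $|V|\ge\max(1,\|v\|_\infty/2)$, and a change of variables gives

$$\int_{-1}^1\frac{d\tau}{1+\|v_1+\tau V\|_N}\le C\Big(\frac1{|V|}+\frac1N\Big)\log N.$$

In both cases the integral is at most $C\log N/(1+|v|)$. Summing over $n$ and then over $q\in S$ gives $C\lambda(S)\log N$. $\square$
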